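\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Sig}{\mathbf{\Sigma}}
\newcommand{\Th}{\mathbf{\Theta}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\CW}{\C\mathcal{W}_n}
\newcommand{\PV}{\mathcal{P}}
\newcommand{\toL}{\overset{\mathcal{L}}{\rightarrow}}
\newcommand{\toP}{\overset{\mathbb{P}}{\rightarrow}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

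\title{Linear Spectral Statistics of Spiked Hermitian\\
Random Matrix Models: An Elementary Derivation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Passemier, McKay and Chen gave central limit theorems (CLTs) for linear
spectral statistics of the spiked central Wishart, non-central Wishart and
non-central $F$ ensembles. This paper proves all three by one short argument.
After a change of variable, each model is exactly a rank-one additive
perturbation of an unspiked matrix, and the ratio of the two characteristic
polynomials has a limit of the same form in every case. The residue theorem
then gives the shift of the mean. The unspiked CLT is not assumed: it follows,
together with the absence of outliers, from one integration by parts. The
argument covers every value of the spike. It also shows that, at and above the
phase transition, the original formula for the mean needs one further term.
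\end{abstract}

\section{Introduction}

A linear spectral statistic is a sum $\sum_k f(x_k)$ over the eigenvalues of a
random matrix. Likelihood ratios in multivariate analysis and the mutual
information of multi-antenna channels have this form. When the dimension is
comparable to the sample size, such statistics have Gaussian fluctuations of
order one, both for sample covariance matrices \cite{BS} and for $F$ matrices
\cite{Zheng}. To compute the power of a test, one must know how the limit
changes under a low-rank alternative, or ``spike'' \cite{Johnstone}.

Passemier, McKay and Chen \cite{PMC} addressed this question for three complex
Gaussian models with one spike (see \cite{PMC2} for several spikes). They found
that the spike leaves the variance unchanged and adds an explicit constant to
the mean. Their derivation starts from contour integral formulas for
hypergeometric functions of two matrix arguments. It applies the Coulomb fluid
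approximation \cite{CL} under the integral, uses large-parameter asymptotics of
${}_0F_1$ and ${}_1F_1$, and solves a saddlepoint problem for each model. The
errors in these approximations are not estimated.

Rigorous results in this direction rest on substantial machinery. For a spiked
covariance, Wang, Silverstein and Yao \cite{WSY} expand the implicitly defined
centering in the CLT of \cite{BS}. Jung, Chung and Lee \cite{JCL} prove CLTs
for spiked rectangular matrices with general noise, and express the mean
through Chebyshev coefficients. For real data and subcritical spikes, Onatski,
Moreira and Hallin \cite{OMH} and Johnstone and Onatski \cite{JO} obtain the
asymptotics of the likelihood ratio, to which Le Cam's third lemma can be
applied. The latter work includes the non-central $F$ matrix. It uses uniform
approximations of hypergeometric functions, Laplace's method and the CLTs of
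\cite{BS,Zheng}.

Here we treat the three models of \cite{PMC} together, for all values of the
spike, without quoting any random matrix limit theorem. The spiked eigenvalue
densities are never used. Our inputs are the classical unspiked densities and
standard formulas for Chebyshev polynomials. The proof is short because one
polynomial $Q$, of degree at most two, does two jobs. Multiplication by $Q$
turns the limiting eigenvalue law into the semicircle law. As a result,
integration by parts against $Q$ times a Chebyshev polynomial gives the
Gaussian moment recursion, with an error that is controlled by taking a maximum
over a finite set. The same $Q$ describes the direction in which the spike
acts, so the effect of the spike is also computed with the semicircle law.

Several ingredients are borrowed. The use of integration by parts (the loop
equation) for such CLTs goes back to Johansson \cite{Johansson}. Chebyshev
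polynomials are known to diagonalize the covariance for Wishart and Jacobi
matrices \cite{CD,DP}. Closest to our unspiked argument is that of Lambert,
Ledoux and Webb \cite{LLW} for $\beta$-ensembles, whose general theorem
controls the error by eigenvalue rigidity. Chebyshev polynomials of growing
degree are used to study extreme eigenvalues in \cite{FS}. The rank-one
determinant, combined with unitary invariance, is the method of Benaych-Georges
and Nadakuditi \cite{BGN} for locating outliers. Shlyakhtenko \cite{Shl} found,
by free probability, the same kind of logarithmic derivative in the $1/n$
correction to the mean spectral measure. Rotating the spiked row is the first
step of the bidiagonal reduction in \cite{BV}, and a different low-rank
representation of spiked $F$ matrices appears in \cite{DJO}. What we add is the
common representation in Lemma~\ref{lem:rep} and the direct closure of the
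moment recursion in Section~\ref{sec:moments}.

\bigskip
{\em Notation.} Vectors and matrices are in boldface, $\dag$ is the conjugate
transpose, and $\ee$ is the first coordinate vector of $\C^n$. A standard
Gaussian matrix has independent $\C\mathcal{N}(0,1)$ entries. We write
$\CW(m,\Sig,\Th)$ for the law of $\Sig^{1/2}(\Z+\M)(\Z+\M)^\dag\Sig^{1/2}$,
where $\Z$ is $n\times m$ standard Gaussian and
$\Th=\Sig^{-1/2}\M\M^\dag\Sig^{1/2}$. The symbols $\toL$ and $\toP$ denote
convergence in law and in probability, and $\PV$ a principal value. ``With high
probability'' means with probability tending to one; our statistics need only
be defined on such an event. The Chebyshev polynomials on $[-2,2]$ are
\[
P_k(w+w^{-1})=w^k+w^{-k},\qquad U_{k-1}=P_k'/k\qquad(k\ge1).
\]
For $g$ analytic near $[-2,2]$, the Laurent series
$g(w+w^{-1})=\sum_{k\in\mathbb{Z}}g_{|k|}w^k$ gives
\begin{equation}\label{eq:coef}
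g=g_0+\sum_{k\ge1}g_kP_k,\qquad
g_k=\frac1\pi\int_0^\pi g(2\cos\phi)\cos k\phi\,\dif\phi .
\end{equation}
Finally, $\xi_1,\xi_2,\dots$ are independent real $\mathcal{N}(0,1)$ variables.

\section{Matrix Models and Eigenvalue Distributions}

The models of \cite{PMC} are as follows, with $\delta,\nu\ge0$ fixed.
\begin{itemize}
\item {\em Model A:} $\W\sim\CW(m,\Sig,\mathbf{0})$, $m\ge n$, where $\Sig$ has
eigenvalues $1+\delta,1,\dots,1$.
\item {\em Model B:} $\W\sim\CW(m,\I,\Th)$, $m\ge n$, where $\Th$ has
eigenvalues $n\nu,0,\dots,0$.
\item {\em Model C:} $\F=\W_1\W_2^{-1}$, with independent
$\W_1\sim\CW(m_1,\Sig,\Th)$ and $\W_2\sim\CW(m_2,\Sig,\mathbf{0})$,
$m_1,m_2>n$, where $\Th$ has eigenvalues $n\nu,0,\dots,0$.
\end{itemize}

\begin{assumption}\label{as:AB}
In Models A and B, $n\to\infty$ and $m/n\to c\ge1$.
\end{assumption}
\begin{assumption}\label{as:C}
In Model C, $n\to\infty$, $m_1/n\to c_1>1$ and $m_2/n\to c_2>1$.
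\end{assumption}

Let $x_1,\dots,x_n$ be the eigenvalues of the model, and put $\tau=c_1+c_2$.
The table defines transformed eigenvalues $y_j$, constants $s,r$, and functions
$Q,V$ of a variable $u$, related to $y$ by $y=s+ru$.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c}
 &\text{Models A and B }(y>0)&\text{Model C }(0<y<1)\\ \hline
y_j & x_j/n & x_j/(1+x_j)\\
s & 1+c & (c_1(\tau-1)+c_2)/\tau^2\\
r & \sqrt c & \sqrt{c_1c_2(\tau-1)}/\tau^2\\
Q(u) & y/r^2 & y(1-y)/(\tau r^2)\\
V(u) & y-(c-1)\ln y & -(c_1-1)\ln y-(c_2-1)\ln(1-y)
\end{array}
\]
In both cases we set
\begin{equation}\label{eq:rho}
a=s-2r,\qquad b=s+2r,\qquad
\rho(\dif u)=\frac{\sqrt{4-u^2}}{2\pi Q(u)}\,\dif u\quad\text{on }[-2,2].
\end{equation}
These are the endpoints $a,b$ of \cite{PMC}, and $\rho$ is a probability
measure (see the Appendix). A subscript $n$ on any of these deterministic
quantities means that $c,c_1,c_2$ are replaced by $m/n,m_1/n,m_2/n$.

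We next introduce the unspiked matrices. For Models A and B, let
$\HH=\W_0/n$ with $\W_0\sim\CW(m,\I,\mathbf{0})$. For Model C, let
\[
\HH=\I-(\I+\F_0)^{-1},\qquad \F_0=\W_0^{1/2}\W_2^{-1}\W_0^{1/2},
\]
with independent $\W_0\sim\CW(m_1,\I,\mathbf{0})$ and
$\W_2\sim\CW(m_2,\I,\mathbf{0})$. The law of $\J=(\HH-s_n\I)/r_n$ is invariant
under unitary conjugation. Its eigenvalues $u_1,\dots,u_n$ have the classical
Laguerre or Jacobi density \cite{James}, proportional to
\begin{equation}\label{eq:density}
\prod_{i<j}(u_i-u_j)^2\prod_{j=1}^n\exp(-nV_n(u_j))
\end{equation}
on the range shown in the table.

The spike enters only through the number
\begin{equation}\label{eq:theta}
\theta=\delta\sqrt c\ \ \text{(Model A)},\qquad
\theta=\frac{\nu}{\sqrt c}\ \ \text{(Model B)},\qquad
\theta=\frac{\tau^2r\nu}{c_1(\tau+\nu)}\ \ \text{(Model C)}.
\end{equation}

\begin{lemma}\label{lem:rep}
In each model there is a real random variable $\hat\theta\toP\theta$, defined
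jointly with $\J$, such that the unordered collection $(y_j-s_n)/r_n$,
$1\le j\le n$, has the law of the spectrum of
\[
\tilde\J=\J+\hat\theta\,\vv\vv^\dag,\qquad \vv=Q_n(\J)^{1/2}\ee .
\]
\end{lemma}
The proof is in Section~\ref{sec:rep}.

\section{Main Results}

For $\theta>0$ define
\begin{equation}\label{eq:z0}
z_0=s+r(\theta+\theta^{-1}),\qquad
\sqrt{(z_0-a)(z_0-b)}=r(\theta^{-1}-\theta).
\end{equation}
The second formula fixes the sign of the root, and gives the values prescribed
in Remarks 1--3 of \cite{PMC}. For $h$ analytic near $[a,b]$, let
\begin{align}
\sigma^2[h]&=\frac1{2\pi^2}\int_a^b\frac{h(x)}{\sqrt{(b-x)(x-a)}}
\left[\PV\!\int_a^b\frac{h'(y)\sqrt{(b-y)(y-a)}}{x-y}\,\dif y\right]\dif x,
\label{eq:var}\\
\bar\mu[h]&=\frac1{2\pi}\int_a^b\frac{h(x)}{\sqrt{(b-x)(x-a)}}
\left(\frac{\sqrt{(z_0-a)(z_0-b)}}{z_0-x}-1\right)\dif x,\label{eq:mean}
\end{align}
with $\bar\mu[h]=0$ when $\theta=0$. Let also
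\[
\kappa[h]=0\ \ (\theta<1),\qquad \kappa[h]=\tfrac12h(b)\ \ (\theta=1),\qquad
\kappa[h]=h(z_0)\ \ (\theta>1).
\]

\begin{theorem}\label{th:AB}
Take Model A or B under Assumption~\ref{as:AB}, so that
$z_0=(1+c\delta)(1+\delta)/\delta$ or $z_0=(1+\nu)(c+\nu)/\nu$ respectively.
Let $f$ be analytic on a complex neighborhood of $[a,b]$ and, if $\theta>1$,
continuous near $z_0$. Then
\[
\sum_{k=1}^nf\Big(\frac{x_k}n\Big)-n\mu_n\toL
\mathcal{N}\big(\bar\mu[f]+\kappa[f],\,\sigma^2[f]\big),
\]
where
\[
\mu_n=\frac1{2\pi}\int_{a_n}^{b_n}f(x)\frac{\sqrt{(b_n-x)(x-a_n)}}{x}\,\dif x .
\]
\end{theorem}

\begin{theorem}\label{th:C}
Take Model C under Assumption~\ref{as:C}, so that
$z_0=(1+\nu)(c_1+\nu)/(\nu(c_1+c_2+\nu))$. Let $h(x)=f(x/(1-x))$ be analytic on
a complex neighborhood of $[a,b]$ and, if $\theta>1$, continuous near $z_0$.
Then
\[
\sum_{k=1}^nf(x_k)-n\mu_n\toL
\mathcal{N}\big(\bar\mu[h]+\kappa[h],\,\sigma^2[h]\big),
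\]
where
\[
\mu_n=\frac{\tau_n}{2\pi}\int_{a_n}^{b_n}h(x)
\frac{\sqrt{(b_n-x)(x-a_n)}}{x(1-x)}\,\dif x .
\]
\end{theorem}

From now on we put $h=f$ in Models A and B, so that the statistic is always
$\sum_jh(y_j)$. The proof also gives the following.

\begin{corollary}\label{cor}
Let $g(u)=h(s+ru)$. In both theorems, $\sigma^2[h]=\sum_{k\ge1}kg_k^2$ and
\[
\bar\mu[h]+\kappa[h]=
\begin{cases}
\sum_{k\ge1}g_k\theta^k,&\theta\le1,\\
h(z_0)-\sum_{k\ge0}g_k\theta^{-k},&\theta>1.
\end{cases}
\]
If $\theta>1$, then $\max_jy_j\toP z_0$. If this eigenvalue is omitted from the
sum, the limit is $\mathcal{N}(\bar\mu[h],\sigma^2[h])$, with no hypothesis on
$h$ at $z_0$.
\end{corollary}

For complex-valued $h$, the centered Gaussian limit is understood as the law of
$\sum_{k\ge1}\sqrt k\,g_k\xi_k$, whose square has expectation $\sigma^2[h]$.

\begin{remark}
For $\theta<1$ these are Theorems 1 and 2 of \cite{PMC}, with two conventions
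made explicit. First, the term of order $n$ is evaluated at the actual
dimension ratios. This is necessary: for $f(x)=x$ in Theorem~\ref{th:AB}, using
$c$ would change the centering by $m-cn$. Second, in Model C both the
analyticity and the derivative in \eqref{eq:var} refer to the composite
function $h$, as they do in the worked example of \cite{PMC}.
\end{remark}

\begin{remark}
For $\theta\ge1$ the statements in \cite{PMC} lack the term $\kappa$, and
cannot hold as printed. Indeed, for $f\equiv1$ the centered statistic is zero,
whereas $\bar\mu[1]=-\frac12$ at $\theta=1$ and $\bar\mu[1]=-1$ for $\theta>1$.
For Model A, the contribution $f(z_0)$ of the outlier already appears in
\cite{WSY}.
\end{remark}

\section{Some Example Applications}

The three examples of \cite{PMC} reduce to one computation. Let
$h(y)=\ln|t-y|$, where $t=s+r(\eta+\eta^{-1})$ with $\eta$ real, $0<|\eta|<1$
and $\theta\eta<1$. Then
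\[
g(w+w^{-1})=\ln(r/|\eta|)+\ln(1-\eta w)+\ln(1-\eta/w),
\]
so $g_k=-\eta^k/k$ for $k\ge1$. By Corollary~\ref{cor}, the limit has variance
$-\ln(1-\eta^2)$ and mean $\ln(1-\theta\eta)$, on both sides of the transition.
\begin{itemize}
\item {\em Model A: likelihood ratio test.} For $f(x)=x/c-\ln(x/c)-1$ and
$c>1$, take $\eta=-1/\sqrt c$ and add the linear term. The mean is
$\delta-\ln(1+\delta)$.
\item {\em Model B: mutual information.} For $f(x)=\ln(1+x/T)$ with $T>0$, take
$t=-T$. The mean is $\ln\big(1+2\nu/(1+c+T+\sqrt{(T+a)(T+b)})\big)$.
\item {\em Model C: multiple sample test.} For $f(x)=\ln(1+x)$ we have
$h(y)=-\ln(1-y)$, $t=1$, $\eta=c_1/(\tau^2r)$ and $\theta\eta=\nu/(\tau+\nu)$.
The mean is $\ln(1+\nu/\tau)$. (The inequality $\theta\eta<1$ also shows that
$z_0<1$ whenever $\theta>1$.)
\end{itemize}
These means agree with the closed forms in \cite{PMC}, which are therefore
valid for every value of the spike.

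\section{Derivations of Main Results}

We first treat the unspiked matrix, then prove Lemma~\ref{lem:rep}, and finally
compare the spectra of $\tilde\J$ and $\J$.

\subsection{The Unspiked Ensembles}

Let $X$ be the random signed measure given by
$X(g)=\sum_jg(u_j)-n\int g\,\dif\rho_n$. Note that $X(1)=0$.

\begin{lemma}\label{lem:null}
Let $g^{(n)}$ be analytic on a fixed complex neighborhood of $[-2,2]$ and
converge there uniformly to $g$. Then:
\begin{enumerate}
\item[(i)] for every $\varepsilon>0$, $\|\J\|<2+\varepsilon$ with high
probability;
\item[(ii)] $X(g^{(n)})\toL\sum_{k\ge1}\sqrt k\,g_k\xi_k$;
\item[(iii)] $\ee^\dag g^{(n)}(\J)\ee-\int g^{(n)}\dif\rho_n\toP0$.
\end{enumerate}
\end{lemma}

During the proof we drop the subscript $n$ from $Q,V,\rho$ and write
$Y_k=X(P_k)$. Constants $C$ depend neither on $n$ nor on the degrees of the
polynomials.

\subsubsection{Integration by Parts}

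Put $\psi_k=QU_{k-1}$ and $\Psi_k(u,v)=(\psi_k(u)-\psi_k(v))/(u-v)$. By
\eqref{eq:rho}, the measure $\psi_k\rho$ has density
$U_{k-1}(v)\sqrt{4-v^2}/(2\pi)$. The principal value integrals \eqref{eq:cheb}
and \eqref{eq:equil} of the Appendix therefore give
\begin{equation}\label{eq:two}
2\int\Psi_k(u,v)\,\rho(\dif v)=V'(u)\psi_k(u)-P_k(u),\qquad
\iint\Psi_k\,\dif\rho\,\dif\rho=-\int P_k\,\dif\rho .
\end{equation}
The first identity is immediate for $|u|<2$, and extends to all $u$ because
$QV'$ is a polynomial. For the second, use symmetry on $|u-v|>\varepsilon$ to
replace $\Psi_k$ by $-2\psi_k(v)/(u-v)$, integrate in $v$, and let
$\varepsilon\to0$. The inner integrals are uniformly bounded, since the density
of $\psi_k\rho$ is H\"older continuous on $\R$ with compact support.

Let $\Phi$ be a polynomial in $u_1,\dots,u_n$. Multiply \eqref{eq:density} by
$\psi_k(u_j)\Phi$, differentiate in $u_j$, integrate, and sum over $j$. There
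are no boundary terms, because $Q$ vanishes at the finite endpoints of the
range and the Laguerre weight decays exponentially. We obtain
\[
\E\Big[\Phi\Big(\sum_{i,j}\Psi_k(u_i,u_j)-n\sum_jV'(u_j)\psi_k(u_j)\Big)
+\sum_j\psi_k(u_j)\partial_j\Phi\Big]=0 .
\]
By \eqref{eq:two}, the expression in large parentheses equals
$(X\otimes X)(\Psi_k)-nY_k$. Hence
\begin{equation}\label{eq:loop}
\E[Y_k\Phi]=\frac1n\E\Big[\sum_j\psi_k(u_j)\partial_j\Phi\Big]
+\frac1n\E\big[\Phi\,(X\otimes X)(\Psi_k)\big].
\end{equation}
Since $P_l'=lU_{l-1}$ and the $U_l$ are orthonormal for the semicircle law, we
also have
\begin{equation}\label{eq:grad}
\frac1n\sum_j\psi_k(u_j)\partial_jY_l=k\,\mathbf{1}_{k=l}+\frac1nX(\psi_kP_l').
\end{equation}

\subsubsection{Closing the Moment Recursion}\label{sec:moments}

The polynomial $Q$ has degree at most two and coefficients bounded in $n$. So
$\Psi_k$ has total degree at most $k$, and $\psi_kP_l'$ has degree at most
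$k+l$. By \eqref{eq:bounds}, for arguments in $[-2,2]$ they are bounded by
$Ck^3$ and $Ckl^2$ respectively. By \eqref{eq:coef}, applied in each variable,
their Chebyshev coefficients obey the same bounds. As $X(1)=0$, this gives
\begin{equation}\label{eq:expand}
\begin{aligned}
(X\otimes X)(\Psi_k)&=\sum_{i,j\ge1,\ i+j\le k}\alpha_{ij}Y_iY_j,
&\qquad|\alpha_{ij}|&\le Ck^3,\\
X(\psi_kP_l')&=\sum_{1\le i\le k+l}\beta_iY_i,&|\beta_i|&\le Ckl^2 .
\end{aligned}
\end{equation}

Let $\mathcal{S}_K$ be the finite set of lists $\kk=(k_1,\dots,k_p)$ of
positive integers with sum at most $K$, the empty list included. Put
$\mathcal{M}(\kk)=\E[Y_{k_1}\cdots Y_{k_p}]$ and $\mathcal{M}(\emptyset)=1$.
For a nonempty $\kk\in\mathcal{S}_K$, take $k=k_1$ and
$\Phi=Y_{k_2}\cdots Y_{k_p}$ in \eqref{eq:loop}. The product rule,
\eqref{eq:grad} and \eqref{eq:expand} yield
\begin{equation}\label{eq:rec}
\mathcal{M}(\kk)=k_1\!\!\sum_{i\ge2:\ k_i=k_1}\!\!\mathcal{M}(\kk^{1,i})
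+\frac1n\sum_{\mathbf{l}}\gamma_{\mathbf{l}}\,\mathcal{M}(\mathbf{l}),
\qquad\sum_{\mathbf{l}}|\gamma_{\mathbf{l}}|\le CK^5 .
\end{equation}
Here $\kk^{1,i}$ is $\kk$ without its first and $i$th entries. Each list
$\mathbf{l}$ has length $p-1$ or $p+1$ and, by the degree restrictions in
\eqref{eq:expand}, again belongs to $\mathcal{S}_K$.

Suppose that $2\le K\le n^{1/7}$, and let $A\ge1$ be the maximum of
$K^{-p}|\mathcal{M}(\kk)|$ over $\mathcal{S}_K$, where $p$ is the length of
$\kk$. The coefficients in the first term of \eqref{eq:rec} total at most $K$.
Thus, for every nonempty list,
\[
K^{-p}|\mathcal{M}(\kk)|\le\Big(\frac1K+\frac{CK^6}{n}\Big)A
\le\Big(\frac12+Cn^{-1/7}\Big)A<A
\]
once $n$ is large. The maximum is therefore attained at the empty list, and
$A=1$.

This has two consequences. Taking $\kk=(k,k)$ and $K=2k$, we get
\begin{equation}\label{eq:L2}
\E Y_k^2\le4k^2\qquad\text{for }1\le k\le N:=2\lfloor n^{1/7}/4\rfloor .
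\end{equation}
Also, for fixed $\kk$ the last term of \eqref{eq:rec} is $O(1/n)$. Without that
term, \eqref{eq:rec} is the recursion for the joint moments of the variables
$\sqrt k\,\xi_k$. By induction on $p$ and the method of moments,
\begin{equation}\label{eq:fdd}
(Y_1,\dots,Y_L)\toL(\xi_1,\sqrt2\,\xi_2,\dots,\sqrt L\,\xi_L)
\qquad\text{for every fixed }L.
\end{equation}

\subsubsection{Completing the Proof of Lemma \ref{lem:null}}

(i) Fix $R>1$. The polynomial $P_N+2=P_{N/2}^2$ is nonnegative on $\R$, at most
$4$ on $[-2,2]$, and at least $R^N$ for real $|u|\ge R+R^{-1}$. By Markov's
inequality and \eqref{eq:L2},
\[
\mathbb{P}\big(\|\J\|\ge R+R^{-1}\big)\le(4n+2N)R^{-N}\to0 .
\]

(ii) If $R>1$ is close enough to $1$, Cauchy's estimate gives
$|g^{(n)}_k|\le CR^{-2k}$. Moreover $g^{(n)}_k\to g_k$. On the event
$\|\J\|<R+R^{-1}$ we have $|Y_k|\le4nR^k$ and
$X(g^{(n)})=\sum_{k\ge1}g^{(n)}_kY_k$, so the terms with $k>N$ contribute
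$O(nR^{-N})\to0$. By \eqref{eq:L2}, the sum over $L<k\le N$ has root mean
square at most $C\sum_{k>L}kR^{-2k}$, uniformly in $n$. Apply \eqref{eq:fdd} to
the first $L$ terms and then let $L\to\infty$.

(iii) By unitary invariance, we may replace $\ee$ by a normalized standard
Gaussian vector independent of $\J$. So $\ee^\dag g^{(n)}(\J)\ee$ has the law
of $\sum_j\zeta_jg^{(n)}(u_j)/\sum_j\zeta_j$, where the $\zeta_j$ are
independent exponential variables of mean one, independent of the $u_j$. By
(i), the values $g^{(n)}(u_j)$ are bounded by a constant with high probability.
Chebyshev's inequality, conditionally on the $u_j$, shows that the ratio minus
$n^{-1}\sum_jg^{(n)}(u_j)$ tends to zero in probability. Now use (ii). \qed

\subsection{Proof of Lemma \ref{lem:rep}}\label{sec:rep}

In Model A we may take $\Sig$ diagonal. Then
\begin{equation}\label{eq:DWD}
\W=\D\W_0\D,\qquad \D=(\I+\hat\delta\,\ee\ee^\dag)^{1/2},
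\end{equation}
with $\hat\delta=\delta$.

In Model B, the singular value decomposition lets us assume that $\M$ has
$\sqrt{n\nu}$ in position $(1,1)$ and zeros elsewhere. Let $\mathbf{z}$ and
$\mathbf{z}'$ be the first rows of $\Z$ and $\Z+\M$. By the law of large
numbers,
\[
\hat\delta:=\frac{\|\mathbf{z}'\|^2}{\|\mathbf{z}\|^2}-1
=\frac{n\nu+2\sqrt{n\nu}\,\mathrm{Re}\,Z_{11}}{\|\mathbf{z}\|^2}\toP\frac\nu c .
\]
Choose a unitary matrix $\mathbf{U}$, depending only on $\mathbf{z}$, with
$\mathbf{z}'\mathbf{U}=(1+\hat\delta)^{1/2}\mathbf{z}$. Given $\mathbf{z}$, the
other rows of $(\Z+\M)\mathbf{U}$ are still standard Gaussian. Hence
$(\Z+\M)\mathbf{U}=\D\Z_0$ with $\Z_0$ standard Gaussian, and \eqref{eq:DWD}
holds with $\W_0=\Z_0\Z_0^\dag$. We will not need $\hat\delta$ to be
independent of $\W_0$.

In both models, $\W/n$ therefore has the spectrum of
\[
\W_0^{1/2}\D^2\W_0^{1/2}/n=\HH+\hat\delta\,\HH^{1/2}\ee\ee^\dag\HH^{1/2}.
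\]
Since $\HH=r_n^2Q_n(\J)$, the lemma holds with $\hat\theta=r_n\hat\delta$.

In Model C, a similarity transformation reduces to $\Sig=\I$. Then $\W_2$ is
unitarily invariant and independent of $\W_1$, so the law of the spectrum of
$\F$ depends on $\W_1$ only through the law of its spectrum. By the argument
for Model B, we may replace $\W_1$ by $\W_0^{1/2}\D^2\W_0^{1/2}$, where
$\hat\delta\toP\nu/c_1$. The matrix $\F$ becomes similar to $\D^2\F_0$, and
hence to $\tilde\F=\F_0+\hat\delta\,\F_0^{1/2}\ee\ee^\dag\F_0^{1/2}$. Since
$\F_0(\I+\F_0)^{-2}=\HH(\I-\HH)=\tau_nr_n^2Q_n(\J)$, the Sherman--Morrison
formula gives
\[
\I-(\I+\tilde\F)^{-1}
=\HH+\frac{\tau_nr_n^2\hat\delta}{1+\hat\delta\,\ee^\dag\HH\ee}\,\vv\vv^\dag .
\]
The eigenvalues of the left side are the $y_j$, so we take
$\hat\theta=\tau_nr_n\hat\delta/(1+\hat\delta\,\ee^\dag\HH\ee)$. By
Lemma~\ref{lem:null}(iii) and \eqref{eq:first}, $\ee^\dag\HH\ee\toP c_1/\tau$.
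Thus $\hat\theta$ tends in probability to the value in \eqref{eq:theta}. \qed

\subsection{Proof of Theorems \ref{th:AB} and \ref{th:C} and Corollary \ref{cor}}

Put $g^{(n)}(u)=h(s_n+r_nu)$ and $g(u)=h(s+ru)$, so that
$\mu_n=\int g^{(n)}\dif\rho_n$. By Lemma~\ref{lem:rep}, the statistic has the
law of $\sum_jg^{(n)}(\tilde u_j)$, where the $\tilde u_j$ are the eigenvalues
of $\tilde\J$.

\subsubsection{The Effect of the Spike}

For $z\notin[-2,2]$, define $w=w(z)$ by $z=w+w^{-1}$ and $|w|<1$. By
\eqref{eq:rho} and \eqref{eq:cheb}, the function $Q_n(u)/(z-u)$ has integral
$w(z)$ with respect to $\rho_n$. Lemma~\ref{lem:null}(iii) therefore gives
\[
\Delta_n(z):=\frac{\det(z\I-\tilde\J)}{\det(z\I-\J)}
=1-\hat\theta\,\ee^\dag Q_n(\J)(z\I-\J)^{-1}\ee\ \toP\ 1-\theta w(z).
\]
On each compact subset of $\C\setminus[-2,2]$, Lemma~\ref{lem:null}(i) shows
that $\Delta_n$ is Lipschitz with a fixed constant, with high probability. The
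convergence in probability is thus uniform on such sets. By Cauchy's formula,
the same holds for the derivatives.

Let $\Gamma$ be the ellipse $|w(z)|=q$. Choose $q<1$ so close to $1$ that $g$
is analytic on and inside $\Gamma$ and, if $\theta>1$, so that $q>1/\theta$.
Then $1-\theta w$ does not vanish on $\Gamma$. With high probability, all the
$u_j$ lie inside $\Gamma$ and $\Delta_n$ has no zero on it. By the residue
theorem,
\begin{equation}\label{eq:shift}
\sum_{\tilde u_j\text{ inside }\Gamma}g^{(n)}(\tilde u_j)-\sum_{j=1}^ng^{(n)}(u_j)
=\frac1{2\pi\imath}\oint_\Gamma g^{(n)}(z)\frac{\Delta_n'(z)}{\Delta_n(z)}\,\dif z
\ \toP\ S[g],
\end{equation}
where
\begin{equation}\label{eq:S}
S[g]=\frac1{2\pi\imath}\oint_{|w|=q}g(w+w^{-1})\frac{\theta\,\dif w}{1-\theta w}
=\begin{cases}
\sum_{k\ge1}g_k\theta^k,&\theta\le1,\\
-\sum_{k\ge0}g_k\theta^{-k},&\theta>1.
\end{cases}
\end{equation}
Both contours are counter-clockwise; the map $z\mapsto w$ reverses orientation.
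The last equality follows by expanding in powers of $\theta w$ or of
$(\theta w)^{-1}$.

Apply \eqref{eq:shift} to the constant function $1$. The left side is an
integer, and the limit is $0$ for $\theta\le1$ and $-1$ for $\theta>1$. So,
with high probability, no $\tilde u_j$ lies outside $\Gamma$ if $\theta\le1$,
and exactly one does if $\theta>1$. In the latter case $1-\theta w(z)$ changes
sign at the real point $\theta+\theta^{-1}$, which is to the right of $\Gamma$.
Hence, with high probability, $\Delta_n$ has a zero in any given neighborhood
of this point. The exceptional eigenvalue is therefore the largest one, and
$\max_jy_j\toP z_0$. If $h$ is continuous near $z_0$, this eigenvalue
contributes $h(z_0)$ in the limit.

Combining \eqref{eq:shift} with Lemma~\ref{lem:null}(ii) and Slutsky's lemma,
we conclude that
\begin{equation}\label{eq:final}
\sum_{j=1}^nh(y_j)-n\mu_n\toL
S[g]+h(z_0)\mathbf{1}_{\theta>1}+\sum_{k\ge1}\sqrt k\,g_k\xi_k .
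\end{equation}
For $\theta>1$, omitting the largest eigenvalue removes the term $h(z_0)$.

\subsubsection{Identifying the Mean and Variance}

Substitute $x=s+ru$ and $y=s+rv$ in \eqref{eq:var}. The series
$g'=\sum_kkg_kU_{k-1}$ converges in $C^1[-2,2]$, so \eqref{eq:cheb} applies
term by term. With \eqref{eq:coef}, this gives
\[
\sigma^2[h]=\frac1{2\pi}\sum_{k\ge1}kg_k\int_{-2}^2
\frac{g(u)P_k(u)}{\sqrt{4-u^2}}\,\dif u=\sum_{k\ge1}kg_k^2 .
\]
Next substitute $x=s+2r\cos\phi$ in \eqref{eq:mean} and use \eqref{eq:z0}:
\[
\bar\mu[h]=\frac1{2\pi}\int_0^\pi g(2\cos\phi)
\left(\frac{1-\theta^2}{1-2\theta\cos\phi+\theta^2}-1\right)\dif\phi .
\]
By the Fourier series of the Poisson kernel, the bracket equals
$2\sum_{k\ge1}\theta^k\cos k\phi$ for $\theta<1$, and
$-2\sum_{k\ge0}\theta^{-k}\cos k\phi$ for $\theta>1$. In both cases
$\bar\mu[h]=S[g]$ by \eqref{eq:S}. For $\theta=1$ we have $\bar\mu[h]=-g_0/2$,
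and so $S[g]=(g(2)-g_0)/2=\bar\mu[h]+h(b)/2$. The constant in \eqref{eq:final}
is thus $\bar\mu[h]+\kappa[h]$ in every case. This proves both theorems and the
corollary. \qed

\appendix
\section{Useful Formulas}

Since $U_{k-1}(2\cos\phi)=\sin k\phi/\sin\phi$, the $U_k$ are orthonormal for
the semicircle law $\sqrt{4-u^2}\,\dif u/(2\pi)$, and on $[-2,2]$
\begin{equation}\label{eq:bounds}
|P_k|\le2,\qquad|U_{k-1}|\le k,\qquad|P_k'|\le k^2,\qquad|U_{k-1}'|\le k^3 .
\end{equation}
The last bound follows from $U_{k-1}=P_{k-1}+P_{k-3}+\cdots$, where the sum
ends with $P_1$ or $1$. We also use two classical integrals, valid for
$z\notin[-2,2]$ and $|u|<2$ (for the second, see \cite[\S22.13]{AS}):
\begin{equation}\label{eq:cheb}
\int_{-2}^2\frac{\sqrt{4-v^2}}{2\pi(z-v)}\,\dif v=w(z),\qquad
\PV\!\int_{-2}^2\frac{U_{k-1}(v)\sqrt{4-v^2}}{\pi(u-v)}\,\dif v=P_k(u).
\end{equation}

It remains to check that
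\begin{equation}\label{eq:equil}
\int\dif\rho=1,\qquad 2\,\PV\!\int\frac{\rho(\dif v)}{u-v}=V'(u)\quad(|u|<2),
\end{equation}
and that, for Model C,
\begin{equation}\label{eq:first}
\int(s+ru)\,\rho(\dif u)=c_1/\tau .
\end{equation}
The computation holds for all admissible ratios, so it also applies to
$\rho_n$. Let $\omega(\dif t)=\sqrt{(b-t)(t-a)}\,\dif t/(2\pi)$ on $[a,b]$.
After rescaling, \eqref{eq:cheb} gives $2\,\PV\!\int\omega(\dif t)/(y-t)=y-s$,
as well as the left column below. (The case $a=0$ follows by monotone
convergence, and the second row concerns only Model C.) Partial fractions then
give the right column:
\begin{align*}
2\int\frac{\omega(\dif t)}{t}&=s-\sqrt{ab},&
2\,\PV\!\int\frac{\omega(\dif t)}{t(y-t)}&=1-\frac{\sqrt{ab}}{y},\\
2\int\frac{\omega(\dif t)}{1-t}&=1-s-\sqrt{(1-a)(1-b)},&
2\,\PV\!\int\frac{\omega(\dif t)}{(1-t)(y-t)}&=\frac{\sqrt{(1-a)(1-b)}}{1-y}-1 .
\end{align*}
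For Models A and B, the image of $\rho$ under $t=s+rv$ is $\omega(\dif t)/t$,
and $\sqrt{ab}=c-1$. For Model C it is
$\tau\,(t^{-1}+(1-t)^{-1})\,\omega(\dif t)$, with $\sqrt{ab}=(c_1-1)/\tau$ and
$\sqrt{(1-a)(1-b)}=(c_2-1)/\tau$. Substituting these values gives
\eqref{eq:equil}. Finally, the integral in \eqref{eq:first} is
$\tau\int\omega(\dif t)/(1-t)$, which equals $c_1/\tau$ because
$1-s=(c_2(\tau-1)+c_1)/\tau^2$.

\end{document}
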